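\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tb}{\overline{\vartheta}}
\newcommand{\xb}{\overline{\xi}}
\newcommand{\zb}{\overline{z}}
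\DeclareMathOperator{\cone}{cone}

\title[The Cauchy transform and tempered currents]{The Cauchy transform and tempered currents, with an application to Deligne cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto showed that tempered currents along a normal crossing divisor compute the cohomology of its complement, with its Hodge filtration and real structure. We give a short proof, which also covers the earlier comparison theorems for logarithmic and slowly increasing forms on which theirs relies. It uses the Cauchy transform in one variable, viewed as a convolution on $\C^\times$, and one pointwise inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

To test Beilinson's conjectures on a Shimura variety, one pairs a class in Deligne--Beilinson cohomology with the differential form attached to a cusp form. This form decays rapidly at the boundary of a toroidal compactification, but in general it is not known to extend smoothly, so ordinary currents cannot be evaluated on it. Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto \cite{BCLR} removed the obstacle by introducing tempered currents and proving a comparison theorem for them.

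The aim of this article is to prove their comparison theorem in full by an elementary argument in one complex variable.

\subsection{Tempered currents and the Hodge filtration}\label{SubDefinitions}

Let $\Xb$ be a complex manifold of dimension $d$, let $D$ be a normal crossing divisor on it, and write $j\colon X=\Xb-D\to\Xb$ for the inclusion. We use the definitions of \cite[\S 2]{BCLR}. In local coordinates such that $D=\{z_1\cdots z_m=0\}$, put $\xi_k=dz_k/z_k$ for $k\le m$ and $\xi_k=dz_k$ for $k>m$. For a smooth function $f$ on $X$, consider the local bounds
\begin{equation}\label{EqGrowth}
\prod_{k\le m}|z_k|^{\alpha_k+\beta_k}\,\big|\partial_z^\alpha\partial_{\zb}^\beta f\big|\le C_{N,\alpha,\beta}\prod_{k\le m}\big|\log|z_k|\big|^N\qquad\text{for all }\alpha,\beta.
\end{equation}
One calls $f$ \emph{slowly increasing} if they hold for some $N\in\Z$, and \emph{rapidly decreasing} if they hold for every $N\in\Z$. This defines sheaves $\sA^0_{si}$ and $\sA^0_{rd}$ on $\Xb$. The subsheaf $\sA^0_{\Xb}(\log D)\subseteq\sA^0_{si}$ consists of the functions which are locally polynomials in $\log|z_1|,\dots,\log|z_m|$ with coefficients smooth on $\Xb$. Linear combinations of the forms $\xi_I\wedge\xb_J$ with coefficients in these three sheaves make up bigraded complexes $\sA^*_{si}$, $\sA^*_{rd}$ and $\sA^*_{\Xb}(\log D)$. Holomorphic combinations of the $\xi_I$ make up Deligne's complex $\Omega^*_{\Xb}(\log D)$.

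The best constants in \eqref{EqGrowth} are seminorms on the rapidly decreasing forms supported in a given compact subset of $\Xb$, which may meet $D$. For $U\subseteq\Xb$ open, $\Gamma_c(U,\sA^*_{rd})$ has the inductive limit topology. The space $\sD^{p,q}_{si}(U)$ of \emph{tempered currents} is the continuous dual of $\Gamma_c(U,\sA_{rd}^{d-p,d-q})$. For a current $T$ of degree $n$ and a slowly increasing form $\omega$, set
\[
dT(\eta)=(-1)^{n+1}T(d\eta),\qquad T_\omega(\eta)=\frac1{(2\pi i)^d}\int\omega\wedge\eta,\qquad \overline T(\eta)=(-1)^d\,\overline{T(\overline\eta)}.
\]
The sign in the conjugation accounts for the factor $(2\pi i)^{-d}$. Each complex has a Hodge filtration, for which $F^p$ is the sum of the terms of type $(p',q)$ with $p'\ge p$.

\begin{theorem}[{Theorem \ref{ThmMain}; \cite[Theorem 1.1]{BCLR}}]\label{IntroThm}
Each of the maps
\[
(\Omega^*_{\Xb}(\log D),F)\to(\sA^*_{\Xb}(\log D),F)\to(\sA^*_{si},F)\to(\sD^*_{si},F)
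\]
is a filtered quasi-isomorphism. The second and the third respect the real structures.
\end{theorem}

The proof in \cite{BCLR} has three parts. The first arrow is quoted from Burgos \cite{Burgos}. The case of slowly increasing forms is quoted from Harris--Zucker \cite{HZ} and Kato--Matsubara--Nakayama \cite{KMN}. Currents are treated with a twisted Bochner--Martinelli operator. That operator and its derivatives are estimated by cutting the polydisc into regions, and a homotopy is then built along a sequence of shrinking neighbourhoods. We know of no other proof for currents.

None of these results is used below. Apart from the basic calculus of distributions, we rely on two textbook facts, stated in \S\ref{SubCauchy}: the fundamental solution of $\partial/\partial\zb$, and Borel's lemma on Taylor series.

As in \cite{BCLR}, the theorem yields a model for the Deligne--Beilinson complex $\R(p)_{\mathcal D}$. Write $\R(p)=(2\pi i)^p\R$, and let $\pi_{p-1}$ be the projection onto the $\R(p-1)$-valued part.

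\begin{corollary}[{Theorem \ref{ThmDeligne}; \cite[Corollary 1.2]{BCLR}}]\label{IntroCor}
If $\Xb$ is a smooth proper complex variety, then
\[
\R(p)_{\mathcal D}\simeq\cone\big(F^p\sD^*_{si}\xrightarrow{\ \pi_{p-1}\ }\sD^*_{si,\R(p-1)}\big)[-1].
\]
\end{corollary}

This is the form in which Theorem \ref{IntroThm} is applied to regulators for $\mathrm{GSp}_6$ in \cite{BCLR}. We do not revisit that application.

\subsection{The Cauchy transform as a convolution}

Here is the plan of the proof. The growth conditions \eqref{EqGrowth} and the operator $\db$ can both be written in terms of the invariant vector fields $z_k\partial_{z_k}$ and $\zb_k\partial_{\zb_k}$ of the torus $(\C^\times)^d$. The operator $\zb\partial_{\zb}$ is inverted by convolution with $1/(u-1)$ on $\C^\times$. A convolution commutes with invariant vector fields, so derivatives require no separate estimates. What remains is a bound in a weighted supremum norm, and the single inequality \eqref{EqKey} gives it for the convolution and for its transpose. The former solves the equation for slowly increasing functions. The latter preserves rapid decay, hence solves it for tempered distributions. One induction on the variables then proves exactness for all the complexes at once, and Cauchy's formula identifies their cohomology in degree zero.

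\begin{remark}
Several ingredients are borrowed.
\begin{enumerate}
\item The induction is Grothendieck's proof of the Dolbeault lemma \cite[p.~25]{GH}. The study of $\db$ with logarithmic growth by means of the Cauchy kernel goes back to Harris and Phong \cite{HP}. Burgos Gil, Kramer and K\"uhn \cite{BKK} use induction for forms with growth conditions on all derivatives; see also Su \cite{Su}.
\item In dimension one, our transposed operator is, up to normalization, the operator $K'$ of \cite[\S 2.2]{BCLR}. A remark in \cite[\S 2.4]{BCLR} points out that, for rapidly decreasing forms, induction reduces the Dolbeault lemma to that dimension.
\item The bounds in Lemma \ref{LemCauchy} are of the type of Schur's test. Lemma \ref{LemLog} uses the classical device of solving an equation formally and correcting by a flat function (cf.\ \cite{Malgrange}, \cite{Burgos}).
\end{enumerate}
Our contribution is to organize these around the convolution structure, so that one estimate and one induction give the whole theorem, currents included.
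\end{remark}

\subsection{Organization of the article}
We set up a local model in \S\ref{SubLocal} and invert $\zb_k\partial_{\zb_k}$ on it in \S\ref{SubCauchy}. Theorem \ref{IntroThm} is proved in \S\ref{SubMain}. The last two subsections draw the consequences for rapidly decreasing forms and for Deligne--Beilinson cohomology.

\section{The Dolbeault lemma for tempered currents}

Theorem \ref{IntroThm} is a statement about stalks. We first rewrite it in terms of $d$ commuting operators acting on functions or distributions, and then treat these operators one at a time.

\subsection{Local functional spaces}\label{SubLocal}

Let $\Delta$ be the open unit disc and $P=\Delta^d$. After rescaling and translating its coordinates, we may identify a point of $\Xb$ with $(0,\dots,0,\frac12,\dots,\frac12)\in P$ in such a way that $D$ is given nearby by $z_1\cdots z_d=0$. So until \S\ref{SubDeligne} we assume that
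\[
\Xb=P,\qquad D=\{z_1\cdots z_d=0\},\qquad X=P^*:=(\Delta-\{0\})^d.
\]
All the variables now play the same role. We take $\xi_k=dz_k/z_k$ for every $k$, which is harmless because $z_k$ is a unit wherever it does not vanish.

\begin{notation}
Put $\vartheta_k=z_k\partial_{z_k}$ and $\tb_k=\zb_k\partial_{\zb_k}$. The letter $\Theta$ stands for an arbitrary monomial in these $2d$ commuting operators. For $z\in P^*$ and $N\in\Z$, let
\[
\lambda(z)=1-\log|z_1\cdots z_d|\ \ge 1,\qquad \|f\|_N=\sup_{P^*}\lambda^N|f|.
\]
Let $dA$ be Lebesgue measure on $\C$. We write $d\mu$ for the Haar measure $dA(u)/\pi|u|^2$ on $\C^\times$, and also for the product measure on $(\C^\times)^d$. The latter is given by the form $\mu=\bigwedge_k\frac{i}{2\pi}\xi_k\wedge\xb_k$.
\end{notation}

\begin{definition}
The space $A_{si}$ consists of the $f\in C^\infty(P^*)$ for which there is an $N\geq0$ with $\|\Theta f\|_{-N}<\infty$ for all $\Theta$. The space $A_{rd}$ consists of the $\varphi\in C^\infty(P^*)$ with $\|\Theta\varphi\|_N<\infty$ for all $\Theta$ and all $N\ge0$. These seminorms define its topology.
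\end{definition}

We have $z_k^a\partial_{z_k}^a=\vartheta_k(\vartheta_k-1)\cdots(\vartheta_k-a+1)$. Moreover, near a point whose vanishing coordinates are $z_1,\dots,z_m$, the product $\prod_{k\le m}|\log|z_k||$ lies between positive multiples of $\lambda$ and $\lambda^m$. Hence the elements of $A_{si}$ and $A_{rd}$ are sections of $\sA^0_{si}$ and $\sA^0_{rd}$, and every section with compact support in $P$ arises in this way. The two topologies on rapidly decreasing functions with support in a given compact set agree.

A \emph{tempered distribution} on $U\subseteq P$ is a continuous linear form $S$ on $\Gamma_c(U,\sA^0_{rd})$. We denote their sheaf by $\sD$, and put $(\tb_kS)(\varphi)=-S(\tb_k\varphi)$, and likewise for $\vartheta_k$. If $S$ has compact support, a cutoff function extends it to a continuous linear form on $A_{rd}$. Sending $f$ to $\varphi\mapsto\int f\varphi\,d\mu$ gives the last of the inclusions
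\begin{equation}\label{EqChain}
\mathcal O_P\subseteq\sA^0_P(\log D)\subseteq\sA^0_{si}\subseteq\sD.
\end{equation}
It commutes with $\vartheta_k$ and $\tb_k$ by integration by parts: in the coordinates $\log z_k$, these operators have constant coefficients, $d\mu$ is a multiple of Lebesgue measure, and $f\varphi$ is a Schwartz function.

For $\alpha=\xb_J\wedge\xi_I$, let $S\alpha$ be the current $\eta\mapsto(2\pi i)^{-d}S\big((\alpha\wedge\eta)/\mu\big)$. It equals $T_{f\alpha}$ when $S=f$. The forms $\alpha$ are closed and give a basis of $\sA^*_{rd}$ over $\sA^0_{rd}$. Hence every tempered current is uniquely a sum of terms $S\alpha$, and
\begin{equation}\label{EqDbar}
\db(S\alpha)=\sum_{k}(\tb_kS)\,\xb_k\wedge\alpha,
\end{equation}
exactly as for functions. The analogous formula holds for $\partial$.

\subsection{The Cauchy operator on functions with growth conditions}\label{SubCauchy}

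Fix an index $k$. In this subsection we display only the $k$-th variable, and the others are parameters. We use the following two facts.

\begin{enumerate}
\item[(C)] If $e\in L^1(\C)$ has compact support, its Cauchy transform $\cC e(z)=\frac1\pi\int\frac{e(w)}{z-w}\,dA(w)$ satisfies $\partial_{\zb}\,\cC e=e$ as a distribution \cite[\S 3.1]{Hormander}. Being a convolution with a locally integrable function, $\cC$ maps $C_c^\infty(P)$ to $C^\infty(P)$.
\item[(B)] Let $a_{rs}$, for $r,s\ge0$, be smooth functions of the parameters, all supported in one compact subset of $\Delta^{d-1}$. Then some $b\in C_c^\infty(P)$ has Taylor series $\sum a_{rs}z^r\zb^s$ along $z=0$. This is Borel's lemma \cite[Theorem 1.2.6]{Hormander}, applied in the two real directions in turn.
\end{enumerate}

\begin{definition}
A function on $P^*$ is \emph{$k$-admissible} if it vanishes on $\{|z_k|>r\}$ for some $r<1$. We extend such a function by zero to $|z_k|\ge1$. For $k$-admissible $f\in A_{si}$ and $\varphi\in A_{rd}$, define functions on $P^*$ by
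\[
G_kf(z)=\int_{\C^\times}f(z/u)\,\frac{d\mu(u)}{u-1},\qquad
G_k^t\varphi(w)=\int_{\C^\times}\varphi(uw)\,\frac{d\mu(u)}{u-1}.
\]
\end{definition}

\begin{lemma}\label{LemCauchy}
These integrals converge, $G_kf\in A_{si}$ and $G^t_k\varphi\in A_{rd}$. The operator $G_k^t$ is continuous for the topology of $A_{rd}$. Both operators commute with every $\Theta$, and
\[
\tb_kG_kf=f,\qquad \tb_kG_k^t\varphi=-\varphi.
\]
\end{lemma}

\begin{proof}
Let $z,w\in P^*$ differ only in the $k$-th coordinate and put $u=z_k/w_k$, so that $\lambda(w)=\lambda(z)+\log|u|$. Recall that $\lambda\ge1$. If $|u|\le1$, then $\lambda(z)$ is at least $\lambda(w)$ and at least $1-\log|u|$. If $|u|\ge1$, then $\lambda(w)\le\lambda(z)(1+\log|u|)$. So for every $N\ge0$,
\begin{equation}\label{EqKey}
\frac{\lambda(w)^N}{\lambda(z)^{N+2}}\le\rho_N(u):=
\begin{cases}(1-\log|u|)^{-2}&\text{if }|u|\le1,\\ (1+\log|u|)^N&\text{if }|u|>1.\end{cases}
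\end{equation}
The integral $c_N=\int\rho_N(u)|u-1|^{-1}d\mu(u)$ is finite. Indeed, the pole at $u=1$ is integrable in the plane, and at the two ends we meet the convergent integrals $\int_0 r^{-1}(1-\log r)^{-2}dr$ and $\int^\infty r^{-2}(1+\log r)^Ndr$.

By \eqref{EqKey}, we have $\lambda(z)^{-N-2}|f(z/u)|\le\rho_N(u)\|f\|_{-N}$ and $\lambda(w)^N|\varphi(uw)|\le\rho_N(u)\|\varphi\|_{N+2}$. Therefore
\begin{equation}\label{EqBounds}
\|G_kf\|_{-N-2}\le c_N\|f\|_{-N},\qquad \|G_k^t\varphi\|_N\le c_N\|\varphi\|_{N+2}.
\end{equation}
The operators $\Theta$ are invariant under $z_k\mapsto uz_k$, and the same majorants apply to $\Theta f$ and $\Theta\varphi$. We may thus differentiate under the integral sign, and find $\Theta G_k=G_k\Theta$ and $\Theta G_k^t=G_k^t\Theta$. Applying \eqref{EqBounds} to $\Theta f$ and $\Theta\varphi$ gives the assertions on growth and continuity.

Finally, the substitution $u=z/w$ gives
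\begin{equation}\label{EqKernel}
G_kf=\cC(f/\zb),\qquad G_k^t\varphi(w)=\int\frac{w}{z-w}\,\varphi(z)\,d\mu(z)=-w\,\cC(\varphi/|z|^2)(w).
\end{equation}
For fixed parameters, $f/\zb$ and $\varphi/|z|^2$ are integrable and compactly supported. The last two identities of the lemma follow from (C).
\end{proof}

\begin{lemma}\label{LemLog}
The operator $G_k$ maps $\Gamma_c(P,\sA^0_P(\log D))$ to $\Gamma(P,\sA^0_P(\log D))$.
\end{lemma}

\begin{proof}
Put $L=\log|z_k|^2$. Since $G_k$ commutes with multiplication by $\log|z_l|$ for $l\ne k$, it is enough to consider $aL^n$ with $a\in C_c^\infty(P)$. Let $\sum a_{rs}z^r\zb^s$ be the Taylor series of $a$ along $z=0$. For any polynomial $Q$,
\[
\tb_k\big(z^r\zb^sQ(L)\big)=z^r\zb^s\,(sQ+Q')(L).
\]
For each $s\ge0$, choose $Q_s$ of degree at most $n+1$ with $sQ_s+Q_s'=L^n$. By (B), there is a function $g=\sum_{\nu=0}^{n+1}b_\nu L^\nu$, with $b_\nu\in C_c^\infty(P)$, whose expansion along $z=0$ is $\sum a_{rs}z^r\zb^sQ_s(L)$.

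Then $aL^n-\tb_kg$ is a polynomial in $L$ whose coefficients are smooth and vanish to infinite order along $z=0$. Hence it equals $\zb e$ for some $e\in C_c^\infty(P)$. By Lemma \ref{LemCauchy} and \eqref{EqKernel},
\[
G_k(aL^n)=G_k\tb_kg+G_k(\zb e)=g+\cC e,
\]
and $\cC e$ is smooth on $P$.
\end{proof}

\begin{proposition}\label{PropInverse}
Let $\sF$ be one of the sheaves $\sA^0_P(\log D)$, $\sA^0_{si}$, $\sA^0_{rd}$, $\sD$. There is a linear map $R_k\colon\Gamma_c(P,\sF)\to\Gamma(P,\sF)$ such that $\tb_kR_kf=f$. For $l\ne k$, it commutes with $\tb_l$ and with multiplication by $\sigma(z_l)$, for any $\sigma\in C_c^\infty(\Delta)$.
\end{proposition}

\begin{proof}
Take $R_k=G_k$ in the first two cases and $R_k=-G_k^t$ in the third. For a distribution, put $(R_kS)(\varphi)=S(G_k^t\varphi)$. This is a tempered distribution because $G_k^t$ is continuous, and
\[
(\tb_kR_kS)(\varphi)=-S(G_k^t\tb_k\varphi)=S(\varphi).
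\]
In every case the commutation relations are inherited from $G_k$ or $G_k^t$.
\end{proof}

\subsection{Tempered currents and cohomology}\label{SubMain}

For $\sF$ as in Proposition \ref{PropInverse}, let $\sF^{0,*}=\bigoplus_J\sF\,\xb_J$ be the complex with differential \eqref{EqDbar}. We compute its cohomology at a point $x\in P$.

Given a section defined on a neighbourhood $U$ of $x$, we shall use a cutoff $\chi=\prod_l\chi_l(z_l)$ with compact support in $U$. We choose $\chi_l\in C_c^\infty(\Delta)$ equal to $1$ on an open disc $V_l$ around $x_l$, and vanishing near $0$ if $x_l\ne0$. Put $V=\prod_lV_l$. The support of $\tb_l\chi_l$ is then a compact subset of $\Delta$ that avoids both $V_l$ and $0$.

\begin{lemma}\label{LemHigher}
The complex $\sF^{0,*}_x$ is exact in positive degrees.
\end{lemma}

\begin{proof}
Suppose first that $f\in\sF_x$ is killed by $\tb_l$ for all $l>k$. We claim that $f=\tb_kg$ for a germ $g$ with the same property. Take $g=R_k(\chi f)$, so that $\tb_kg=f$ on $V$. For $l>k$ and any $\sigma\in C_c^\infty(V_l)$,
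\[
\sigma(z_l)\,\tb_lg=R_k\big(\sigma(z_l)(\tb_l\chi)f\big)=0.
\]
Thus $\tb_lg=0$ on $V$, which proves the claim.

Now let $\omega$ be a closed germ of positive degree that involves only $\xb_1,\dots,\xb_k$. We show by induction on $k$ that it is exact. For $k=0$ it is zero. Otherwise write $\omega=\xb_k\wedge\alpha+\beta$, where $\alpha$ and $\beta$ involve only $\xb_1,\dots,\xb_{k-1}$. For $l>k$, the terms of $\db\omega=0$ that contain $\xb_l$ show that $\tb_l$ kills the coefficients of $\alpha$. The claim, applied to each coefficient, gives $\gamma$ involving only $\xb_1,\dots,\xb_{k-1}$, with $\tb_k\gamma=\alpha$ and $\tb_l\gamma=0$ for $l>k$. The closed germ $\omega-\db\gamma$ involves only $\xb_1,\dots,\xb_{k-1}$, so it is exact.
\end{proof}

\begin{lemma}\label{LemZero}
A germ $S\in\sD_x$ killed by $\tb_1,\dots,\tb_d$ belongs to $\mathcal O_{P,x}$.
\end{lemma}

\begin{proof}
We have $\tb_1\cdots\tb_d(\chi S)=\kappa S$, where $\kappa=\prod_l\tb_l\chi_l$. As $\kappa$ has compact support in $P^*$, the product $\kappa S$ is an ordinary compactly supported distribution on $P^*$. Therefore
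\[
h(z)=(\kappa S)\Big(w\mapsto\prod_l\frac{w_l}{z_l-w_l}\Big)
\]
is holomorphic on all of $V$, including the points of $D$.

Let $\varphi\in\Gamma_c(V,\sA^0_{rd})$. Each $G_k^t$ preserves $l$-admissibility for $l\neq k$, so $\psi=G_1^t\cdots G_d^t\varphi$ is a well defined element of $A_{rd}$. By Lemma \ref{LemCauchy}, $\tb_1\cdots\tb_d\psi=(-1)^d\varphi$. By \eqref{EqKernel}, for $w$ near the support of $\kappa$,
\[
\psi(w)=\int\prod_l\frac{w_l}{z_l-w_l}\,\varphi(z)\,d\mu(z).
\]
Here the kernel is smooth and $\varphi\,d\mu$ is a finite measure with compact support in $V$, so $\kappa S$ may be applied under the integral sign. We obtain
\[
S(\varphi)=(-1)^d(\chi S)(\tb_1\cdots\tb_d\psi)=(\kappa S)(\psi)=\int h\varphi\,d\mu.
\]
Hence $S=h$ on $V$.
\end{proof}

\begin{theorem}\label{ThmMain}
For every $p$, the complexes $\sA^{p,*}_{\Xb}(\log D)$, $\sA^{p,*}_{si}$ and $\sD^{p,*}_{si}$ are resolutions of $\Omega^p_{\Xb}(\log D)$. Consequently, the three maps of Theorem \ref{IntroThm} are filtered quasi-isomorphisms. The last two commute with conjugation and restrict to quasi-isomorphisms of the real subcomplexes.
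\end{theorem}

\begin{proof}
Let $\sF$ be $\sA^0_P(\log D)$, $\sA^0_{si}$ or $\sD$. By Lemma \ref{LemHigher}, $\sF^{0,*}$ is exact in positive degrees. By \eqref{EqChain} and Lemma \ref{LemZero}, its cohomology in degree zero is $\mathcal O_P$. By \eqref{EqDbar}, the corresponding complex of type $(p,*)$ is $\bigoplus_{|I|=p}\sF^{0,*}\wedge\xi_I$, and so it resolves $\bigoplus_{|I|=p}\mathcal O_P\,\xi_I=\Omega^p_P(\log D)$.

Up to a shift by $p$, the sheaf $\Omega^p_{\Xb}(\log D)$ and these three resolutions are the graded pieces $\mathrm{Gr}^p_F$ of the four complexes. So each map is a quasi-isomorphism on every $\mathrm{Gr}_F^p$, and hence on every $F^p$, the filtrations being finite.

The second map is an inclusion of complexes of forms, and for the third we have $\overline{T_\omega}=T_{\overline\omega}$. Thus both commute with conjugation. They are then direct sums of their restrictions to the real and to the imaginary subcomplexes, and each restriction is a quasi-isomorphism.
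\end{proof}

\subsection{Rapidly decreasing forms}

The same lemmas give the resolution that is used in \cite[\S 2.4]{BCLR} to describe cohomology with compact support.

\begin{proposition}
The complex $\sA^{p,*}_{rd}$ is a resolution of $\Omega^p_{\Xb}(\log D)(-D)$.
\end{proposition}

\begin{proof}
As above we may take $p=0$, and Lemma \ref{LemHigher} deals with positive degrees. A rapidly decreasing germ killed by all the $\tb_k$ is holomorphic by Lemma \ref{LemZero}. It tends to zero along $D$, so it vanishes there. Conversely, if a holomorphic germ $f$ vanishes on $D$, then every $\Theta f$ is $O(|z_1\cdots z_d|)=O(e^{-\lambda})$, and $f$ is rapidly decreasing.
\end{proof}

\subsection{Consequences for Deligne--Beilinson cohomology}\label{SubDeligne}

Now let $\Xb$ be a smooth proper complex variety. The groups $H^n_{\mathcal D}(X,\R(p))$ are by definition the hypercohomology groups of
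\[
\R(p)_{\mathcal D}=\cone\big(Rj_*\R(p)\oplus F^p\Omega^*_{\Xb}(\log D)\to Rj_*\Omega_X^*\big)[-1].
\]
Write $\sA^*_X$ for the smooth de Rham complex of $X$. We use Deligne's theorem that $\Omega^*_{\Xb}(\log D)\to j_*\sA_X^*$ is a quasi-isomorphism \cite[\S 3.1]{Deligne}. A subscript $\R(p)$ on a complex denotes $(2\pi i)^p$ times its real subcomplex.

\begin{theorem}\label{ThmDeligne}
The complex $\R(p)_{\mathcal D}$ is quasi-isomorphic to $\cone(F^p\sD^*_{si}\to\sD^*_{si,\R(p-1)})[-1]$. Hence $H^n_{\mathcal D}(X,\R(p))$ is the group of pairs
\[
(S,T)\in F^p\sD^n_{si}(\Xb)\oplus\sD^{n-1}_{si,\R(p-1)}(\Xb)\quad\text{with}\quad dS=0,\ \ dT=\pi_{p-1}(S),
\]
modulo the pairs $(dS',\pi_{p-1}(S')-dT')$ with $(S',T')\in F^p\sD^{n-1}_{si}(\Xb)\oplus\sD^{n-2}_{si,\R(p-1)}(\Xb)$.
\end{theorem}

\begin{proof}
Represent $Rj_*\R(p)\to Rj_*\Omega_X^*$ by the inclusion $j_*\sA^*_{X,\R(p)}\subseteq j_*\sA^*_X$, whose cokernel is identified with $j_*\sA^*_{X,\R(p-1)}$ by $\pi_{p-1}$. Then $\R(p)_{\mathcal D}[1]$ is quasi-isomorphic to the cone of the left vertical map in the commutative diagram
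\[
\begin{array}{ccccc}
F^p\Omega^*_{\Xb}(\log D)&=&F^p\Omega^*_{\Xb}(\log D)&\longrightarrow&F^p\sD^*_{si}\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
j_*\sA^*_{X,\R(p-1)}&\longleftarrow&\sA^*_{si,\R(p-1)}&\longrightarrow&\sD^*_{si,\R(p-1)},
\end{array}
\]
where the vertical maps are induced by $\pi_{p-1}$. The two arrows pointing right are quasi-isomorphisms by Theorem \ref{ThmMain}. That theorem and Deligne's show that $\sA^*_{si}\to j_*\sA_X^*$ is a quasi-isomorphism. It commutes with conjugation, so the arrow pointing left is one too. The three cones are therefore quasi-isomorphic. The sheaves in the last cone are modules over the smooth real functions on $\Xb$, hence fine, and its hypercohomology is computed by global sections.
\end{proof}

\end{document}
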